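\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\per}{\operatorname{perm}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\GPE}{|\mathrm{GPE}|^2_{\pm}}

\begin{document}

\title{Multi-Boson Correlation Sampling with Arbitrary Temporal Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that approximate Multi-Boson Correlation Sampling (MBCS) is as hard as Gaussian permanent estimation for $N$ pure single photons of arbitrary shapes, provided that the time and polarization of a click identify its source with probability at most $N^{-\gamma}$ for some $\gamma>0$. Hardness was previously known only for photons with essentially equal intensity profiles. No conjecture is needed beyond the one used for standard boson sampling. For pulses with bounded time--bandwidth product and exponential tails, the complexity is governed by the largest eigenvalue $\Lambda$ of the interference matrix: MBCS is hard for $\Lambda=N^{\Omega(1)}$ and can be simulated in subexponential time for $\Lambda=N^{o(1)}$. The proof uses a static interferometer in which some photons erase the temporal distributions of others.
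\end{abstract}
\maketitle

\section{Motivation}

Aaronson and Arkhipov showed that an efficient classical algorithm for approximate boson sampling would allow Gaussian permanents to be estimated within the polynomial hierarchy \cite{AA}. Koehler and Leung have since proved the permanent anticoncentration conjecture \cite{KL}, so the hardness of boson sampling now rests on the Permanent-of-Gaussians Conjecture and the non-collapse of the hierarchy. The argument needs nearly identical photons. If the detectors ignore time and polarization, constant distinguishability permits a classical approximation for random interferometers \cite{Renema}, while hardness has been extended to $O(\log N)$ distinguishable photons \cite{Go}.

Tamma and Laibacher proposed to record the time and polarization of each click \cite{TLprl,LT,TL}. Their problem, Multi-Boson Correlation Sampling (MBCS), has been analyzed further \cite{SB} and realized experimentally \cite{Wang,Yard}. They expressed its rates as permanents and related its complexity to the overlaps $a(s,s')$ of the moduli of the temporal amplitudes. For $a(s,s')=1$ the photons differ only by time-dependent phases. Such phases leave a Gaussian matrix Gaussian, so approximate MBCS is as hard as boson sampling \cite{LT}. The scattershot version \cite{TLscatter} uses the same invariance.

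Approximate MBCS with $0<a(s,s')<1$ was left open in Refs.~\cite{LT,TL} and, to our knowledge, has remained so. In this case the matrix entries have unequal variances, which depend on the detection times and cannot be removed by rescaling rows and columns. The Permanent-of-Gaussians Conjecture does not refer to such matrices.

Here we overcome this obstacle. Our hardness criterion allows any pulse shapes, emission times, colors and polarizations, and no two photons need to resemble each other. For pulses of bounded time--bandwidth product, a mean overlap of $N^{-1+\gamma}$ suffices in place of $a(s,s')=1$.

Section~\ref{sec:model} defines the sampling task. Section~\ref{sec:results} states the hardness criterion and a converse. In section~\ref{sec:erase} we construct the interferometer and carry out the reduction, with the detailed derivations collected in the appendices.

\section{MBCS with Arbitrary Wave Packets}\label{sec:model}

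Consider $N$ photons $s\in\cS$ in distinct input ports of a lossless interferometer $\mathcal U$ that acts only on the ports. The detectors resolve a finite set $\cX$ of bins $x=(t,\mathbf p)$, where the integer $t$ is the time in units of the integration time and $\mathbf p$ is one of two polarizations. As in Refs.~\cite{LT,TL}, the amplitudes are constant within a bin. Photon $s$ is then a unit vector $\chi_s\in\mathbb C^{\cX}$, with temporal distribution $p_s(x)=|\chi_s(x)|^2$. Listed in random order, the clicks in the ports $d_j$ and bins $x_j$ have the probability \cite{TL}
\begin{equation}
P=\frac1{N!}\Big|\per\big[\mathcal U_{d_j,s}\,\chi_s(x_j)\big]_{j,s}\Big|^2 .
\label{eq:P}
\end{equation}
The interference matrix is
\begin{equation}
a(s,s')=\sum_x|\chi_s(x)|\,|\chi_{s'}(x)|,
\end{equation}
and $\Lambda\in[1,N]$ denotes its largest eigenvalue. For equal polarizations this is the matrix of Ref.~\cite{TL}. Otherwise it is entrywise at least as large, so our hardness results also hold with their definition.

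An \emph{approximate sampler} $\cO$ receives $\mathcal U$, the table $\{\chi_s\}$, an error bound whose inverse is given in unary, and a random string. It returns a sample from Eq.~\eqref{eq:P} within that error in total variation. Following Ref.~\cite{AA}, $\cO$ is a deterministic function of these inputs, and we ignore the exponentially small effects of rounding to polynomially many bits. A \emph{family} of photons is a sequence of tables, one for each $N$, computable in time $\mathrm{poly}(N)$.

The problem $\GPE$ \cite{AA} is the following. Given a $k\times k$ matrix $X$ of independent standard complex Gaussians and $\varepsilon,\delta\in(0,1)$, estimate $|\per X|^2$ within $\pm\varepsilon k!$, with probability at least $1-\delta$, in time $\mathrm{poly}(k,1/\varepsilon,1/\delta)$. We call a family \emph{hard} if
\begin{equation}
\GPE\in\mathrm{FBPP}^{\mathrm{NP}^{\cO}}
\end{equation}
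for every approximate sampler $\cO$ for that family. This is the statement proved for identical photons in Ref.~\cite{AA}.

The Permanent-of-Gaussians Conjecture asserts that the relative-error estimation of $\per X$ is \#P-hard. Anticoncentration \cite{KL} makes that problem polynomial-time equivalent to $\GPE$ \cite{AA}. Under the conjecture, an efficient classical sampler for a hard family therefore gives $\mathrm P^{\#\mathrm P}=\mathrm{BPP}^{\mathrm{NP}}$, and the polynomial hierarchy collapses.

\section{Complexity of Approximate MBCS}\label{sec:results}

\subsection{Photons that a click cannot identify}

For a set $\cJ\subseteq\cS$ of photons, define
\begin{equation}
\nu(x)=\frac1{|\cJ|}\sum_{s\in\cJ}p_s(x),\qquad
\pi_x(s)=\frac{p_s(x)}{|\cJ|\,\nu(x)},\qquad
\kappa=\sum_x\nu(x)\sum_{s\in\cJ}\pi_x(s)^2 ,
\end{equation}
omitting bins with $\nu(x)=0$. If a random photon of $\cJ$ is found in bin $x$, then $\pi_x$ is the posterior distribution of its source. The best probability of guessing the source satisfies
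\begin{equation}
\frac1{|\cJ|}\le\kappa\le P_{\rm guess}=\frac1{|\cJ|}\sum_x\max_{s\in\cJ}p_s(x)\le\sqrt\kappa .
\label{eq:guess}
\end{equation}
Our main result is that a small $\kappa$ is sufficient for hardness.

\begin{theorem}\label{thm:main}
There are an absolute constant $c>0$ and a randomized algorithm with an $\mathrm{NP}^{\cO}$ oracle, running in time $\mathrm{poly}(N,|\cX|)$, that solves $\GPE$ with parameters $k,\varepsilon,\delta$ whenever it is given a set $\cJ$ with
\begin{equation}
\kappa\ln(e/\kappa)\le c\,\varepsilon^2\delta^4/k^8 .
\label{eq:cond}
\end{equation}
In particular, a family is hard if it has efficiently computable subsets with $\kappa\le N^{-\gamma}$ for a constant $\gamma>0$.
\end{theorem}

The second statement follows by taking $N$ to be a large enough power of $k/(\varepsilon\delta)$. Equation~\eqref{eq:guess} then gives a criterion with no assumption on the shapes.

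\begin{corollary}\label{cor:bins}
Every family of $N$ photons in at most $N^{1-\gamma}$ resolved bins is hard.
\end{corollary}

The exponent is optimal, since $N$ photons in $N$ separate bins do not interfere. As an example, spread each photon evenly over its own random half of $\sqrt N$ bins. All pairs then have $a(s,s')\approx1/2$, so the argument of Ref.~\cite{LT} applies to no subset of two or more photons, whereas Theorem~\ref{thm:main} applies with $\kappa\le N^{-1/2}$.

\subsection{Pulses of finite time--bandwidth product}

We now express the criterion through the interference matrix. Let the table include centers $t_s$, durations $\tau_s\ge1$ and a shape factor $\beta\ge1$ such that
\begin{equation}
\sum_x(t-t_s)^2p_s(x)\le\tau_s^2,\qquad p_s(x)\le\beta/\tau_s .
\label{eq:shape}
\end{equation}
The durations may differ arbitrarily between photons. An envelope of rms bandwidth $\Delta\omega$ obeys $|\chi(t)|^2\le\|\chi\|\,\|\chi'\|=\Delta\omega$, so $\beta$ is at most of the order of the time--bandwidth product. Gaussian, hyperbolic-secant, rectangular and exponential pulses all have $\beta=O(1)$, whatever their colors and chirps.

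\begin{theorem}\label{thm:overlap}
Assume Eq.~\eqref{eq:shape}.

(a) A family with $\Lambda\ge\beta N^\gamma$, for a constant $\gamma>0$, is hard. This holds in particular if the mean entry of the interference matrix is at least $\beta N^{-1+\gamma}$.

(b) Suppose that each $p_s$ has mass at most $2e^{-u}$ on $|t-t_s|>u\tau_s$, for all $u>0$. Then, for every interferometer, MBCS can be simulated classically within total variation $\varepsilon$ in time
\begin{equation}
\exp\big[O\big(\beta\Lambda\,\ln(2N/\varepsilon)\,\ln(2\beta|\cX|)\big)\big]
\end{equation}
times a polynomial in the input size.
\end{theorem}

The proof is in App.~\ref{app:pulses}. For $\beta,\Lambda=N^{o(1)}$ and inverse-polynomial $\varepsilon$, the time in (b) is $\exp(N^{o(1)})$. The polynomial growth of $\Lambda$ in (a) is therefore necessary for such pulses, unless $\GPE$ can be solved in subexponential time with an NP oracle.

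\subsection{Non-vanishing overlaps without hardness}

Some quantitative condition is needed even for exact sampling. Assign one time bin to each pair of photons, and spread each photon evenly over its $N-1$ bins. Then $a(s,s')=1/(N-1)>0$ for all $s\ne s'$, but each row of the matrix in Eq.~\eqref{eq:P} has at most two nonzero entries.

View the rows of a square submatrix as edges or loops on its columns. A nonzero term of the permanent assigns the edges to distinct endpoints. This requires exactly one cycle in each connected component and leaves at most two assignments per component. All these permanents are thus easy, and the algorithm of Ref.~\cite{CC}, recalled in App.~\ref{app:pulses}, samples exactly in polynomial time.

The argument for exact hardness in Refs.~\cite{LT,TL} uses a time at which all amplitudes are nonzero. For equally polarized photons, $a(s,s')>0$ provides such a time if the supports are intervals, but it does not do so in general.

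\section{Erasing the Temporal Distributions}\label{sec:erase}

We turn to the proof of Theorem~\ref{thm:main}. Photons outside $\cJ$ are sent to detectors of their own, so in this section and in Apps.~\ref{app:compress}--\ref{app:calib} we take $\cJ=\cS$. We write $f_s=p_s/\nu$. This function has mean one over $x\sim\nu$ for each $s$, and mean one over $s$ for each $x$.

\subsection{The interferometer and its probability rates}

Choose $k$ \emph{signal} photons $s_1,\dots,s_k$ and disjoint sets $\cA_1,\dots,\cA_B$ of $m$ further photons each, the \emph{ancillas}. The network consists of $B$ independent Haar-random interferometers with $M$ output ports, which we call blocks. Block $b$ receives the ancillas $\cA_b$. Each signal photon is split equally among all blocks and has its own input port in each. Unused photons are detected directly.

A block that contains one signal photon produces $m+1$ clicks. For large $M$, a click is described by its bin $x_j$ and by a row of nearly Gaussian matrix elements $g_{ju}$, into which the phases of the $\chi_u(x_j)$ are absorbed. For an ancilla set $\cA$, we call
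\begin{equation}
y=\big(x_j,(g_{ju})_{u\in\cA}\big)_{j=1}^{m+1}
\end{equation}
the \emph{record} of the block. Throughout, $\mu$ is the reference measure under which all bins have law $\nu$, all matrix elements are standard complex Gaussians, and all are independent.

Let $Z=[\sqrt{f_u(x_j)}\,g_{ju}]$, an $(m+1)\times m$ matrix, and let $Z^{(j)}$ be $Z$ without row $j$. For a photon $s\notin\cA$, define
\begin{equation}
v_s(y)=\Big(\sqrt{f_s(x_j)}\,\frac{\per Z^{(j)}}{\sqrt{(m+1)!}}\Big)_{j=1}^{m+1},
\qquad V_s(y)=\|v_s(y)\|^2 .
\end{equation}
If $g$ is the column of matrix elements of photon $s$, expansion along that column gives the amplitude of the block as $v_s\cdot g=\sum_j(v_s)_jg_j$. The terms of this permanent are orthogonal under $\mu$, so $\E_\mu V_s=1$. Thus $V_s$ is the probability density of the record when the added photon is $s$.

Suppose now that the signals occupy a set $I$ of $k$ distinct blocks. Let $z$ consist of the records $y_b$ and the signal columns $g_{b\ell}$, for $b\in I$ and $\ell\le k$. Summing over the assignments of signals to blocks gives the rate
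\begin{equation}
R_I(z)=\frac1{k!}\Big|\per\big[v_{s_\ell}(y_b)\cdot g_{b\ell}\big]_{b\in I,\,\ell\le k}\Big|^2 .
\label{eq:R}
\end{equation}
Appendix~\ref{app:rates} bounds the error of this description at finite $M$. For fixed records, the matrix in Eq.~\eqref{eq:R} has independent Gaussian entries with variances $V_{s_\ell}(y_b)$.

\subsection{Indistinguishability of the signal photons}

If these variances do not depend on $\ell$, they can be removed by rescaling the rows. We measure the dependence by the Hellinger distance
\begin{equation}
h_{\cA}(s,s')=\Big[\E_\mu\big(\sqrt{V_s}-\sqrt{V_{s'}}\big)^2\Big]^{1/2}.
\end{equation}
Without ancillas, $h^2=2-2a(s,s')$. The central step is that ancillas make $h$ small even when $a(s,s')$ is far from one.

\begin{lemma}\label{lem:erase}
Let $k\ge2$, $B=k^2$, $\kappa\le1/(16k^2)$ and $L=\lfloor N/(2k^2)\rfloor$. Draw an integer $n$ uniformly from $(L/2,L]$ and put $m=n-2$. Draw $x\sim\nu$, and draw $s_1,\dots,s_k$ independently from $\pi_x$. They are distinct except with probability at most $k^2\kappa$. If they are, draw the disjoint sets $\cA_b$ uniformly from the other photons. Then, for all $b$ and $\ell$,
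\begin{equation}
\E\big[h_{\cA_b}(s_1,s_\ell)\,\mathbf 1_{\rm distinct}\big]\le56\,k\sqrt{\kappa\ln(e/\kappa)} .
\end{equation}
\end{lemma}

The proof, in Apps.~\ref{app:compress} and \ref{app:erase}, follows the relative entropy of the output of a block as photons are added. Each photon can raise it only slightly, and any dependence of the record on the source lowers it. Since a relative entropy is nonnegative, this dependence must be weak for most block sizes.

\subsection{From samples to Gaussian permanents}

The vectors $v_s(y)$ contain large permanents, which the reduction cannot compute. It measures them with the help of the sampler instead. The first step adapts the hiding and counting argument of Ref.~\cite{AA} (see App.~\ref{app:rates}).

\begin{lemma}\label{lem:rates}
Fix $k\ge1$ distinct signals and $B\ge\max\{1,k(k-1)\}$ ancilla sets. In time $\mathrm{poly}(N,|\cX|,B,1/\eta)$, a randomized algorithm with an $\mathrm{NP}^{\cO}$ oracle computes an estimate $\tilde R_I(z)$ with
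\begin{equation}
\E\,|\tilde R_I(z)-R_I(z)|\le\eta ,
\end{equation}
where the average is over uniform $I$, $z\sim\mu$ and the coins of the algorithm. For $k=B=1$, it can also draw a record with density $V_{s_1}$, within total variation $\eta$.
\end{lemma}

Let the records $y_b$, $b\in I$, be drawn independently with the densities $V_{s_1}$ of their blocks. Put
\begin{equation}
\sigma_b=\|v_{s_1}(y_b)\|,\qquad v_{b\ell}=v_{s_\ell}(y_b)/\sigma_b .
\end{equation}
For $0<\zeta\le1/8$, call the records \emph{balanced} if $\big|\|v_{b\ell}\|-1\big|\le\zeta$ for all $b,\ell$. Networks with one or two blocks suffice to calibrate balanced records (see App.~\ref{app:calib}).

\begin{lemma}\label{lem:calib}
In time $\mathrm{poly}(N,|\cX|,1/\zeta,1/\delta)$, a randomized algorithm with an $\mathrm{NP}^{\cO}$ oracle computes unit vectors $u_{b\ell}$ and numbers $\hat\sigma_b$ from the records. With probability at least $1-\delta/4$, either the records are not balanced, or there are phases $\alpha_b,\alpha'_\ell$ such that, for all $b,\ell$,
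\begin{equation}
\big\|e^{-\ii(\alpha_b+\alpha'_\ell)}v_{b\ell}-u_{b\ell}\big\|\le2\zeta,
\qquad|\hat\sigma_b/\sigma_b-1|\le\zeta .
\label{eq:calib}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $k\ge2$. Put $\zeta=\eta=c_1\varepsilon\delta/k$ with a small absolute constant $c_1$. Choose the photons as in Lemma~\ref{lem:erase}, choose $I$ uniformly, and draw the records by Lemma~\ref{lem:rates}. Treating their law as exact costs a probability $k\eta\le\delta/4$.

By the Cauchy--Schwarz inequality, the mean of $\big|\|v_{b\ell}\|-1\big|$ over the record is at most
\begin{equation}
\E_\mu\Big[\sqrt{V_{s_1}}\,\big|\sqrt{V_{s_\ell}}-\sqrt{V_{s_1}}\big|\Big]\le h_{\cA_b}(s_1,s_\ell).
\end{equation}
The signals are therefore distinct and the records balanced, except with probability
\begin{equation}
k^2\kappa+56k^3\sqrt{\kappa\ln(e/\kappa)}/\zeta\le\delta/4 ,
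\end{equation}
where we used Eq.~\eqref{eq:cond} with $c$ small enough. Apply Lemma~\ref{lem:calib}, at the cost of another $\delta/4$.

So far the input $X$ has not been used. Label its rows by $I$ and set
\begin{equation}
g_{b\ell}=X_{b\ell}\,\bar u_{b\ell}+g^\perp_{b\ell},
\end{equation}
where the $g^\perp_{b\ell}$ are independent standard Gaussians on the hyperplanes $u_{b\ell}\cdot g=0$. Then $u_{b\ell}\cdot g_{b\ell}=X_{b\ell}$. Moreover, the $g_{b\ell}$ are standard Gaussian vectors, independent of each other and of all earlier steps. The algorithm outputs $k!\,\tilde R_I(z)/\prod_b\hat\sigma_b^2$.

The query $z$ has density $\prod_b\sigma_b^2$ with respect to $\mu$. With $Y=[v_{b\ell}\cdot g_{b\ell}]$, Lemma~\ref{lem:rates} and Eq.~\eqref{eq:R} thus give
\begin{equation}
\E\,\Big|\frac{k!\,\tilde R_I(z)}{\prod_b\sigma_b^2}-|\per Y|^2\Big|\le\eta\,k! .
\label{eq:query}
\end{equation}

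Condition on records and a calibration that satisfy Eq.~\eqref{eq:calib}. Removing the row and column phases from $Y$ gives a matrix $Y'$ with $|\per Y'|=|\per Y|$. In $\per Y'-\per X$, different permutations contribute orthogonal terms. The $L^2$ norm of each term is the distance between two $k$-fold tensor products of vectors, which is at most $(1+2\zeta)^k-1\le4k\zeta$. Since $\E|\per X|^2=k!$, the Cauchy--Schwarz inequality yields
\begin{equation}
\E\,\big||\per Y|^2-|\per X|^2\big|\le4k\zeta(2+4k\zeta)\,k! .
\label{eq:stable}
\end{equation}

Finally, $\prod_b\sigma_b^2/\hat\sigma_b^2=1+O(k\zeta)$. By Eqs.~\eqref{eq:query} and \eqref{eq:stable}, the error of the output, restricted to the event \eqref{eq:calib}, has mean $O(\eta+k\zeta)\,k!$. For small $c_1$, Markov's inequality shows that it exceeds $\varepsilon k!$ with probability at most $\delta/4$. The four failure probabilities sum to at most $\delta$. Since $\kappa\ge1/N$, Eq.~\eqref{eq:cond} bounds $k$, $1/\varepsilon$ and $1/\delta$ by powers of $N$, which gives the running time.
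\end{proof}

\section{Discussion}

We have shown that the hardness of approximate MBCS does not require equal temporal distributions. It is enough that a typical click could have come from polynomially many sources. For ordinary pulses this is a condition on the largest eigenvalue of the interference matrix, and Theorem~\ref{thm:overlap}(b) shows that it is essentially necessary.

The ancillas play a role related to photon distillation \cite{Marshall,Somhorst,Saied}, where interference and postselection produce more similar photons. Here each block acts as a detector that no longer distinguishes the signal photons. Almost every record is usable, so neither feed-forward nor the postselection of rare events is needed. A classical counterpart is the hiding of one sample among shuffled samples from other sources \cite{Balle,HanNW}.

As in Ref.~\cite{AA}, the result concerns inverse-polynomial sampling error and lossless devices. It also assumes pure photons and detectors that resolve their amplitudes. We have not optimized the polynomial overhead in Eq.~\eqref{eq:cond}. Two questions remain open. Our hard instances are beam splitters followed by Haar-random blocks, and we do not know whether a single Haar-random interferometer suffices. We also do not know whether the factor $\beta$ can be removed from Theorem~\ref{thm:overlap}(a).

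\appendix

\section{An entropy inequality for permanents with unequal variances}\label{app:compress}

For a set $T$ of $n$ photons and $n$ rows drawn from $\mu$, let
\begin{equation}
W_T=\frac{\per[\sqrt{f_u(x_j)}\,g_{ju}]_{j\le n,\,u\in T}}{\sqrt{n!}},\qquad
H(W)=\E\big[|W|^2\ln|W|^2\big],\qquad F(T)=H(W_T).
\end{equation}
Since $\E|W_T|^2=1$, Jensen's inequality gives $F(T)\ge0$. Expansion along the last row $(x,(g_s)_{s\in T})$ gives
\begin{equation}
W_T=\xi\cdot C,\qquad\xi_s=\sqrt{f_s(x)/n}\;g_s,\qquad C_s=W_{T\setminus s},
\label{eq:expand}
\end{equation}
where the $C_s$ depend only on the first $n-1$ rows. They are orthonormal, because $C_s\bar C_{s'}$ is linear in column $s'$ for $s\neq s'$.

We prove that, for $n\ge2$ and every fixed $\xi\in\mathbb C^T$ with $\Gamma=\|\xi\|^2$,
\begin{equation}
H(\xi\cdot C)\le\Gamma\ln\Gamma+\sum_s|\xi_s|^2F(T\setminus s)
-\frac1{4\Gamma}\sum_{s\ne s'}|\xi_s|^2|\xi_{s'}|^2\,h_{T\setminus\{s,s'\}}(s,s')^2 .
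\label{eq:key}
\end{equation}
The last sum is over ordered pairs, and $0/0$ is read as $0$. The first step below is the Gaussian interpolation behind the coordinate compression of Koehler and Leung \cite{KL}, written for columns with different variances. We then convert it into an entropy inequality and extract the negative term in Eq.~\eqref{eq:key}.

\subsection{Merging two coefficients}

Fix $s\ne s'$ with $\xi_s,\xi_{s'}\neq0$, and put $r^2=|\xi_s|^2+|\xi_{s'}|^2$ and $\theta=|\xi_s|^2/r^2$. Let $\xi'$ and $\xi''$ be obtained from $\xi$ by replacing $(\xi_s,\xi_{s'})$ with $(r,0)$ and $(0,r)$, respectively.

Condition on everything except the Gaussian columns $g,g'$ of $s,s'$. With ancilla set $T\setminus\{s,s'\}$, we have $C_s=v_{s'}\cdot g'$ and $C_{s'}=v_s\cdot g$. For $w\in\mathbb C$, it follows that
\begin{equation}
w\,\xi\cdot C=a\cdot g+b\cdot g'+g^{\mathsf T}Kg',\qquad a=w\xi_{s'}v_s,\quad b=w\xi_sv_{s'},
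\end{equation}
where $K$ does not depend on $\xi_s,\xi_{s'}$. Unitary changes of $g$ and $g'$, depending only on $K$, make $K$ diagonal with entries $\lambda_j\ge0$. In these bases, integrating first over $g$ and then over $g'$ gives
\begin{align}
\E_{g,g'}\,e^{2\ii\operatorname{Re}(w\,\xi\cdot C)}
&=\prod_j\E_{g'_j}\,e^{-|a_j+\lambda_jg'_j|^2+2\ii\operatorname{Re}(b_jg'_j)}\nonumber\\
&=\prod_j\frac1{1+\lambda_j^2}\exp\Big[-\frac{|a_j|^2+|b_j|^2+2\ii\lambda_j\operatorname{Re}(a_jb_j)}{1+\lambda_j^2}\Big].
\end{align}
The modulus is the exponential of an affine function of $(|\xi_s|^2,|\xi_{s'}|^2)$, hence convex in this pair. The expression itself is positive if either coefficient vanishes. After averaging over the remaining variables, $\varphi(\xi)=\E\cos[2\operatorname{Re}(w\,\xi\cdot C)]$ therefore satisfies
\begin{equation}
\varphi(\xi)\le\theta\varphi(\xi')+(1-\theta)\varphi(\xi'').
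\label{eq:char}
\end{equation}

The average of $\cos[2\operatorname{Re}(wW)]$ over the circle $|w|^2=q$ is $J(q|W|^2)$. Here $J(u)=J_0(2\sqrt u)$ is bounded and equals $1-u+O(u^2)$. For $v\ge0$, the substitution $u=qv$ gives
\begin{equation}
\int_0^\infty\big[J(qv)-1+qv\,\mathbf 1_{q<1}\big]\frac{dq}{q^2}=v\ln v+c'v
\end{equation}
with a constant $c'$. We may take expectations inside this integral, since $\xi\cdot C$ has a finite fourth moment. The three vectors $\xi,\xi',\xi''$ give the same second moment $\Gamma$. Hence Eq.~\eqref{eq:char} implies
\begin{equation}
H(\xi\cdot C)\le\theta H(\xi'\cdot C)+(1-\theta)H(\xi''\cdot C).
\label{eq:merge}
\end{equation}

\subsection{The last two coefficients}

Split $T$ into $T_1$ and $T_2$, and let $\Gamma_i=\sum_{s\in T_i}|\xi_s|^2$. Repeated use of Eq.~\eqref{eq:merge} within each part bounds $H(\xi\cdot C)$ by the average of $H(\sqrt{\Gamma_1}C_s+\sqrt{\Gamma_2}C_{s'})$. In this average, $s\in T_1$ and $s'\in T_2$ are independent, with probabilities $|\xi_s|^2/\Gamma_1$ and $|\xi_{s'}|^2/\Gamma_2$.

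A variable that is conditionally a centered complex Gaussian of variance $V$ has $H=\E[V\ln V]+c_0\E V$, with an absolute constant $c_0$. Given the record of $T\setminus\{s,s'\}$, the variables $C_s$ and $C_{s'}$ are independent Gaussians with variances $V_{s'}$ and $V_s$. Put $\theta=\Gamma_1/\Gamma$ and $\bar V=\theta V_{s'}+(1-\theta)V_s$. Then
\begin{align}
H\big(\sqrt{\Gamma_1}C_s+\sqrt{\Gamma_2}C_{s'}\big)
={}&\Gamma\ln\Gamma+\Gamma_1F(T\setminus s)+\Gamma_2F(T\setminus s')\nonumber\\
&-\Gamma\big[\theta D(V_{s'}\|\bar V)+(1-\theta)D(V_s\|\bar V)\big],
\end{align}
where $D$ is the relative entropy of densities with respect to $\mu$.

We use $D(V\|\bar V)\ge\E_\mu(\sqrt V-\sqrt{\bar V})^2$ and the Hilbert-space inequality $\theta\|a\|^2+(1-\theta)\|b\|^2\ge\theta(1-\theta)\|a-b\|^2$. They show that the subtracted term is at least $\Gamma_1\Gamma_2h^2/\Gamma$. Its average over $s,s'$ is thus at least
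\begin{equation}
\frac1\Gamma\sum_{s\in T_1,\,s'\in T_2}|\xi_s|^2|\xi_{s'}|^2\,h_{T\setminus\{s,s'\}}(s,s')^2 .
\end{equation}
If $\Gamma_1\Gamma_2=0$, at most one coefficient survives and the same bound on $H$ holds with this sum equal to zero. In a uniformly random split, each ordered pair lies in $T_1\times T_2$ with probability $1/4$. This proves Eq.~\eqref{eq:key}.

\section{Hellinger distance between detection records}\label{app:erase}

We derive Lemma~\ref{lem:erase} by summing Eq.~\eqref{eq:key} over block sizes. Bounding a distance by entropy increments is a familiar device for random walks \cite{BDKY}.

Let $\langle\cdot\rangle$ denote the average over $x\sim\nu$, a uniform $n$-subset $T$, and distinct uniform elements $s,s',u$ of $T$. Since $f_s(x)$ has mean one over $s$,
\begin{equation}
\langle f_s^2\rangle=N\kappa,\qquad\langle f_s^2f_{s'}\rangle\le2N\kappa,\qquad
\langle f_sf_{s'}\rangle\le1,\qquad\langle f_sf_{s'}f_u\rangle\le1 .
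\label{eq:moments}
\end{equation}
The last two bounds are Maclaurin's inequality. Put $\bar\Gamma=\frac1n\sum_{u\in T}f_u(x)$ and $h=h_{T\setminus\{s,s'\}}(s,s')$, and define
\begin{equation}
F_n=\langle F(T)\rangle,\qquad E_n=\langle f_sf_{s'}h^2/\bar\Gamma\rangle .
\end{equation}

Insert the random $\xi$ of Eq.~\eqref{eq:expand} into Eq.~\eqref{eq:key} and average. The variable $\Gamma$ has mean one and second moment at most $1+2N\kappa/n$. By Jensen's inequality, the first term contributes at most $\ln(1+2N\kappa/n)$. The second term gives $F_{n-1}$. For the third, Jensen's inequality with the weight $|g_s|^2|g_{s'}|^2$ gives
\begin{equation}
\E_g\frac{|g_s|^2|g_{s'}|^2}\Gamma\ge\frac1{\bar\Gamma+(f_s+f_{s'})/n}\ge\frac1{2\bar\Gamma}.
\end{equation}
Since $(n-1)/n\ge1/2$, we obtain
\begin{equation}
F_n\le F_{n-1}+\ln(1+2N\kappa/n)-E_n/16\qquad(n\ge2).
\end{equation}
Jensen's inequality also gives $F_1\le\ln(2N\kappa)$. Summing over $n$ and using $F_L\ge0$,
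\begin{equation}
\frac1{16}\sum_{n=2}^LE_n\le\int_0^L\ln\Big(1+\frac{2N\kappa}u\Big)du
\le2N\kappa\Big[1+\ln\Big(1+\frac L{2N\kappa}\Big)\Big]\le2N\kappa\ln\frac e\kappa .
\end{equation}

We have $N\ge1/\kappa\ge16k^2$, and hence $L\ge N/(4k^2)$. The mean of $E_n$ over $n\in(L/2,L]$ is therefore at most $256k^2\kappa\ln(e/\kappa)$. In this range $n\ge2N\kappa$, so Eq.~\eqref{eq:moments} gives $\langle f_sf_{s'}\bar\Gamma\rangle\le1+4N\kappa/n\le3$. By the Cauchy--Schwarz inequality, $\langle f_sf_{s'}h\rangle^2\le3E_n$, and thus
\begin{equation}
\E_n\langle f_sf_{s'}h\rangle\le28\,k\sqrt{\kappa\ln(e/\kappa)} .
\label{eq:meanh}
\end{equation}

It remains to compare this average with the procedure of Lemma~\ref{lem:erase}. There, two given signals coincide with probability $\kappa$. Given $x$, a pair of distinct photons $(s,s')$ is chosen as $(s_1,s_\ell)$ with probability $f_sf_{s'}/N^2$. This is at most its weight $f_sf_{s'}/[N(N-1)]$ in Eq.~\eqref{eq:meanh}. The set $\cA_b$ is a uniform $m$-subset of $\cS\setminus\{s,s'\}$, conditioned to avoid the other signals. That condition has probability at least $1-(k-2)m/(N-2)\ge1/2$. The conditioning at most doubles Eq.~\eqref{eq:meanh}, which proves the lemma.

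\section{Probability rates from an approximate sampler}\label{app:rates}

\subsection{Gaussian approximation}

To prove Lemma~\ref{lem:rates}, let $G=(G_b)_{b\le B}$ be independent $M\times(m+k)$ standard Gaussian matrices, with $M\ge2N^2$. On the occupied inputs of block $b$, use the Haar-distributed isometry $Q_b=G_b(G_b^\dagger G_b)^{-1/2}$.

Consider the event that the blocks in $I$ have $m+1$ clicks each and the others have $m$. Let $o$ list the $r=k(m+1)\le N$ clicks $(d_j,x_j)$ in $I$, in random order within each block. The probability of this event together with $o$ is $P(I,o)=k!\,B^{-k}|\Psi(o)|^2$, where
\begin{equation}
\Psi=\Big[\bigotimes_{b\in I}(Q_b\otimes\mathbf 1)^{\otimes(m+1)}\Big]
\frac1{\sqrt{k!}}\sum_\rho\bigotimes_{b\in I}\big|\cA_b\cup\{s_{\rho(b)}\}\big\rangle .
\end{equation}
Here $\rho$ runs over the bijections $I\to\{1,\dots,k\}$, and each ket is the normalized symmetric input state of the listed photons. In particular, $\|\Psi\|=1$.

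Define $\Psi'$ by replacing $Q_b$ with $G_b/\sqrt M$. Let $\Psi_0$ equal $\Psi'$ on lists without a repeated port and vanish on the others. For a list without repetition,
\begin{equation}
|\Psi_0(o)|^2=M^{-r}\Big[\prod_j\nu(x_j)\Big]R_I\big(z(G,o)\big).
\label{eq:surrogate}
\end{equation}
The data $z(G,o)$ consist of the bins $x_j$ and the independent standard Gaussians $g_{ju}=(G_b)_{d_j,u}\,e^{\ii\arg\chi_u(x_j)}$. Since $\E_\mu R_I=1$, we have $\E\|\Psi_0\|^2=p_0$, where $p_0\ge1-N^2/M$ is the fraction of port lists without repetition.

Let $\Delta=\max_{b\in I}\|Q_b-G_b/\sqrt M\|$. Applying $|\lambda-1|\le|\lambda^2-1|$ to the singular values gives
\begin{equation}
\E\Delta^2\le\sum_{b\in I}\E\|G_b^\dagger G_b/M-\mathbf 1\|_F^2=k(m+k)^2/M\le N^3/M .
\end{equation}
Also $\|\Psi-\Psi'\|\le(1+\Delta)^N-1$, so that
\begin{equation}
\sum_o\big(|\Psi|^2-|\Psi'|^2\big)_+\le\min\{1,2\|\Psi-\Psi'\|\}\le4N\Delta .
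\end{equation}

The Haar average of the projector onto two equal ports is $2/(M+1)$ times the symmetric projector. On average over $G$, a repeated port therefore has probability at most $N^2/M$ under $|\Psi|^2$. Combining these bounds with $|a|=2a_+-a$ and $p_0\le1$ gives
\begin{equation}
\E\sum_o\big||\Psi|^2-|\Psi_0|^2\big|\le\eta_1:=2N^2/M+8N^{5/2}/\sqrt M .
\end{equation}

\subsection{Hiding and counting}

Run $\cO$ on this network with error $\eta_2$, and let $q(I,o)$ be its probability for $(I,o)$. Then $\sum_{I,o}|q-P|\le2\eta_2$. Stockmeyer's algorithm \cite{Stockmeyer} estimates $q(I,o)$ within relative error $\eta_2$, with exponentially small failure probability, in randomized polynomial time with an $\mathrm{NP}^{\cO}$ oracle. Clip the estimate $\tilde q$ to $[0,1]$ and take the failure probability below $\eta_22^{-B}(M|\cX|)^{-N}$. Then $\E\sum_{I,o}|\tilde q-P|\le4\eta_2$.

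Given $(I,z)$, choose distinct ports uniformly in each block of $I$. Together with the bins of $z$, they define $o$. Fill the corresponding rows of $G$ so that $z(G,o)=z$, and fill all other rows with fresh Gaussians. Return
\begin{equation}
\tilde R_I(z)=\frac{B^k}{k!}\,\frac{M^r\,\tilde q(I,o)}{\prod_j\nu(x_j)} .
\end{equation}
For $z\sim\mu$, the matrices $G$ are standard Gaussian and independent of $(I,o)$. By Eq.~\eqref{eq:surrogate},
\begin{equation}
\E|\tilde R_I-R_I|=\frac1{p_0\binom Bk}\,\E\sum_{I,o}\Big|\frac{B^k}{k!}\tilde q(I,o)-|\Psi_0(o)|^2\Big|
\le\frac{8\eta_2+\eta_1}{p_0}.
\end{equation}
The sum is over lists without repetition, and we used $k!\binom Bk/B^k\ge1-k(k-1)/(2B)\ge1/2$. Polynomially large $M$ and $1/\eta_2$ make the bound at most $\eta$.

For $k=B=1$, draw $G$, obtain $o$ from $\cO$, and return $z(G,o)$. The law of $(G,o)$ is within $L^1$ distance $2\eta_2+\eta_1$ of the Gaussian measure weighted by $|\Psi_0(o)|^2$. By Eq.~\eqref{eq:surrogate}, the image of that measure is $p_0R_I\mu$. Integrating out the signal column leaves $p_0V_{s_1}\mu$, which proves the sampling statement.

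\section{Calibration of the blocks}\label{app:calib}

To prove Lemma~\ref{lem:calib}, label $I$ as $\{1,\dots,k\}$. We first assume balanced records and exact values of the rates.

\subsection{Directions and norms}

For block $b$ with the single signal $s_\ell$, the rate is $R=\sigma_b^2|v_{b\ell}\cdot g|^2$. For a standard Gaussian vector $g$, Wick's theorem gives
\begin{equation}
\E_g\big[R\,(\bar gg^{\mathsf T}-\mathbf 1)\big]=\sigma_b^2\,v_{b\ell}v_{b\ell}^\dagger ,
\end{equation}
the identity used for spectral initialization in phase retrieval \cite{CLS}. The averaged matrix has mean squared Frobenius norm $O(N^2\sigma_b^4)$. By Chebyshev's inequality, polynomially many independent $g$ determine its mean within $\zeta\sigma_b^2/100$, except with probability $\delta/(16k^2)$.

Let $u_{b\ell}$ be a leading unit eigenvector of the estimate, and let $\hat\sigma_b^2$ be the leading eigenvalue for $\ell=1$. Put $w_{b\ell}=v_{b\ell}\cdot\bar u_{b\ell}$ and $\vartheta_{b\ell}=\arg w_{b\ell}$. The exact matrix has rank one and norm at least $\sigma_b^2/2$. The Weyl and Davis--Kahan bounds therefore give
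\begin{equation}
|\hat\sigma_b/\sigma_b-1|\le\zeta,\qquad
\Big\|e^{-\ii\vartheta_{b\ell}}\frac{v_{b\ell}}{\|v_{b\ell}\|}-u_{b\ell}\Big\|\le\frac\zeta2,\qquad|w_{b\ell}|\ge\frac12 .
\end{equation}

\subsection{Relative phases}

For $b,\ell\ge2$, use the two blocks $1,b$ and the two signals $s_1,s_\ell$. With $Y_{b\ell}=v_{b\ell}\cdot g_{b\ell}$, the rate is
\begin{equation}
R=\tfrac12\sigma_1^2\sigma_b^2\,|Y_{11}Y_{b\ell}+Y_{1\ell}Y_{b1}|^2 .
\end{equation}
The quantities $\hat Y_{b\ell}=u_{b\ell}\cdot g_{b\ell}$ are known. By the phase invariance of the four Gaussian vectors, only one cross term contributes to
\begin{equation}
\E_g\big[R\;\overline{\hat Y_{11}\hat Y_{b\ell}}\;\hat Y_{1\ell}\hat Y_{b1}\big]
=\tfrac12\sigma_1^2\sigma_b^2\,w_{11}w_{b\ell}\bar w_{1\ell}\bar w_{b1}.
\end{equation}
This mean has modulus at least $\sigma_1^2\sigma_b^2/32$, and the averaged variable has second moment $O(\sigma_1^4\sigma_b^4)$. Polynomially many queries thus determine its argument
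\begin{equation}
\Theta_{b\ell}=\vartheta_{11}+\vartheta_{b\ell}-\vartheta_{1\ell}-\vartheta_{b1}
\end{equation}
within $\zeta/2$, except with probability $\delta/(16k^2)$.

Multiply $u_{b\ell}$ by the estimate of $e^{\ii\Theta_{b\ell}}$, taking $\Theta_{b\ell}=0$ for $b=1$ or $\ell=1$. The remaining phase is $\vartheta_{b\ell}-\Theta_{b\ell}=\vartheta_{b1}+(\vartheta_{1\ell}-\vartheta_{11})$, which has the form $\alpha_b+\alpha'_\ell$. The errors in direction, phase and norm sum to at most $2\zeta$, as required in Eq.~\eqref{eq:calib}.

\subsection{Inexact rates}

The number $N_q$ of queries is polynomial and has been fixed above. Answer them by Lemma~\ref{lem:rates}, applied to the networks with $k=B=1$ and $k=B=2$, with accuracy $\eta'$. Each query consists of the random records and fresh Gaussians, so its density with respect to $\mu$ is $\sigma_b^2$ or $\sigma_1^2\sigma_b^2$. Its error divided by this density therefore has mean at most $\eta'$.

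Except with probability $N_q\sqrt{\eta'}$, all these normalized errors are at most $\sqrt{\eta'}$. In the empirical means they are multiplied by weights of expected norm $O(N)$. By Markov's inequality, an inverse-polynomial $\eta'$ makes their effect negligible against the above tolerances, except with total probability $\delta/8$. The statistical failures add at most $\delta/8$, which proves the lemma.

\section{Pulses of finite time--bandwidth product}\label{app:pulses}

\subsection{Counting overlapping photons}

Assign photon $s$ to the class $j\ge0$ with $2^j\le\tau_s<2^{j+1}$, and to the cell $(j,i)$ with $t_s\in[i2^j,(i+1)2^j)$. The at most $2^{j+1}$ bins in this time interval form the window of the cell. Let $n_*$ be the largest number of photons in a cell. We show that
\begin{equation}
\frac{n_*}{32\beta}\le\Lambda\le O\big(n_*\ln(2\beta N)\big).
\label{eq:cells}
\end{equation}

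Put $w_s=|\chi_s|$, so that $\Lambda=\|\sum_sw_sw_s^{\mathsf T}\|$. For $s$ in the cell $(j,i)$, let $w_{s,r}$ be the restriction of $w_s$ to the window $(j,i+r)$. On this window $|t-t_s|\ge(|r|-1)\tau_s/2$. Equation~\eqref{eq:shape} then gives, for integers $r_0\ge1$,
\begin{equation}
\sum_r(1+r^2)\|w_{s,r}\|^2\le11,\qquad\sum_{|r|>r_0}\|w_{s,r}\|^2\le4/r_0^2 .
\label{eq:tails}
\end{equation}

For the lower bound, each photon of the fullest cell has mass at least $3/4$ on the at most $18\cdot2^j$ bins with $|r|\le4$. Since $w_s\le(\beta/2^j)^{1/2}$, its squared overlap with the uniform unit vector on these bins is at least $1/(32\beta)$. Summing over the cell gives $\Lambda\ge n_*/(32\beta)$.

For the upper bound, take real coefficients $z_s$ on one class. For fixed $r$, the pieces $w_{s,r}$ from different cells have disjoint supports. Hence
\begin{equation}
\Big\|\sum_sz_sw_s\Big\|\le\sum_r\Big(n_*\sum_sz_s^2\|w_{s,r}\|^2\Big)^{1/2}
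\le\Big(11n_*\sum_r\frac1{1+r^2}\Big)^{1/2}\|z\| ,
\end{equation}
so the interference matrix of one class has norm $O(n_*)$.

Equation~\eqref{eq:tails} also gives $\sum_xw_s(x)=O(\sqrt{\tau_s})$, and therefore $a(s,s')=O(\sqrt{\beta\tau_s/\tau_{s'}})$. This is at most $1/N$ when the classes differ by at least some $q=O(\ln(2\beta N))$. The classes in one residue modulo $q$ thus have an interference matrix of norm $O(n_*)+1$. Summing $\sum_sw_sw_s^{\mathsf T}$ over the $q$ residues proves Eq.~\eqref{eq:cells}.

\subsection{Hardness}

Let $\cJ$ be the fullest cell. If $\Lambda\ge\beta N^\gamma$, then $\beta\le N$, and Eq.~\eqref{eq:cells} gives $n_*/\beta=\Omega(N^\gamma/\ln N)$. In Eq.~\eqref{eq:guess}, bound the maximum by $\beta/2^j$ on the windows with $|r|\le r_0$, and by the sum over $\cJ$ elsewhere. With $r_0=\lceil(n_*/\beta)^{1/3}\rceil$,
\begin{equation}
\kappa\le\frac{(4r_0+2)\beta}{n_*}+\frac4{r_0^2}=O\big((\beta/n_*)^{2/3}\big)\le N^{-\gamma/2}
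\end{equation}
for large $N$. Theorem~\ref{thm:main} now gives Theorem~\ref{thm:overlap}(a). Its second sentence holds because $\Lambda$ is at least $N$ times the mean entry.

\subsection{Classical simulation}

We use the following result of Clifford and Clifford \cite{CC} for a matrix with $N$ orthonormal columns. Order the columns uniformly at random. For $j=1,\dots,N$, draw the $j$th row with probability proportional to the squared modulus of the permanent formed by the first $j$ drawn rows and the first $j$ columns. The resulting multiset of rows is an exact boson sample. This applies to the matrix $[\mathcal U_{d,s}\chi_s(x)]$ with rows $(d,x)$. As in Refs.~\cite{CP,Oh}, we exploit sparsity to compute the permanents.

Truncate each $\chi_s$ to the interval $|t-t_s|\le u\tau_s$, with $u=\ln(2N/\varepsilon^2)$, and renormalize. The new input state has fidelity at least $(1-\varepsilon^2/N)^N\ge1-\varepsilon^2$ with the old one. The output distribution thus changes by at most $\varepsilon$.

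By Eq.~\eqref{eq:shape} and normalization, $\tau_s\le\beta|\cX|$, so there are at most $\log_2(2\beta|\cX|)$ classes. A given time lies in the intervals of photons from at most $4u+2$ cells per class. By Eq.~\eqref{eq:cells}, it lies in at most
\begin{equation}
n_{\rm act}=32\beta\Lambda\,(4u+2)\log_2(2\beta|\cX|)
\end{equation}
intervals in total.

To compute a permanent, process its rows in time order. Store one partial sum for each subset of already used columns among those whose intervals contain the current time. When an interval ends, keep only the terms in which its column has been used. This takes time $2^{n_{\rm act}}\mathrm{poly}(N)$ per permanent and proves Theorem~\ref{thm:overlap}(b).

\end{document}
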